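\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{clm*}{Claim}

\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\muL}{\mu\mathcal{L}_{\Lambda}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\gl}{\vDash_{g}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Un}{\mathbin{\mathrm{U}}}
\newcommand{\PDL}{\mathbf{PDL}}
\newcommand{\CTL}{\mathbf{CTL}}
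\newcommand{\K}{\mathbf{K}}

\title{Finitary Unification for Coalgebraic Fixpoint Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the unification type of the modal $\mu$-calculus, $\PDL$, $\CTL$ and $\CTL^*$. All four are finitary, with or without parameters, although the basic modal logic $\K$ is nullary. Finite complete sets of unifiers exist, more generally, in the coalgebraic $\mu$-calculus over any set functor and any set of monotone modalities. The proof adapts the gluing of a witnessing coalgebra by which Marti, Seifan and Venema showed that automata are closed under projection. We first show that truth in a glued model can be expressed inside the original model. We then use this to place every unifier below the most general unifier of one of finitely many projective formulas. Finally we combine the result with bisimulation quantifiers, and conclude that finitely generated subalgebras of free modal $\mu$-algebras are projective.
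\end{abstract}

\section{Introduction}

Unification in propositional logic descends from the theory of Boolean equations, where L\"owenheim showed how to turn one solution into a most general one. The subject took its modern form in the work of Ghilardi \cite{ghi99,ghi00}. He proved that in intuitionistic logic, and in transitive modal logics such as $\mathbf{K4}$, $\mathbf{S4}$ and $\mathbf{GL}$, all solutions of a problem are instances of finitely many. This gave a new approach to Rybakov's results on admissible rules \cite{ryb}, and it was later extended to problems with parameters \cite{jer-par}. Unification has also become a reasoning task in description logic \cite{bg}. The main contribution of this paper is a finiteness theorem of Ghilardi's kind for modal fixpoint logics, with no transitivity assumption.

A \emph{unifier} of a formula $\varphi$ is a substitution $\sigma$ such that $\sigma\varphi$ is valid. A set of unifiers is \emph{complete} if every unifier of $\varphi$ is an instance of one of its members. A logic is \emph{unitary} if every unifiable formula has a complete set with one element. It is \emph{finitary} if it is not unitary but finite complete sets always exist. It is \emph{nullary} if some formula does not even have a minimal complete set.

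For non-transitive logics many of the known results are negative. Je\v{r}\'abek \cite{jer} showed that $\K$ is nullary, as witnessed by $p\to\Box p$, and Balbiani and Tinchev \cite{bt} showed that $\mathbf{Alt}_1$ is nullary too. Unifiability is undecidable for $\K$ with the universal modality \cite{wz}, and Pawlowski \cite{paw} has recently proved the same for $\K$ itself. The positive results on fixpoint logics that we know of concern two special situations. Linear temporal logic is unitary \cite{br}, and so are logics with a definable universal modality, by the theory of discriminator varieties \cite{bur}. Neither case includes branching logics that only look forward. To our knowledge the unification types of the modal $\mu$-calculus, $\PDL$, $\CTL$ and $\CTL^*$ have been open.

Once the master modality $\Box^*$ is available, Je\v{r}\'abek's formula has the most general unifier $p\mapsto\Box^*p$. This suggests a recipe in the style of L\"owenheim: keep the valuation where $\Box^*\varphi$ holds, and overwrite it elsewhere by a known unifier $\sigma$. The recipe fails at the border between the two regions. For $\varphi=(p\leftrightarrow\Diamond p)$ and $\sigma p=\bot$, an overwritten point may see a point at which $p$ was kept true. Ghilardi repairs such defects by composing many substitutions, and his argument that this process ends relies on transitivity.

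Our repair comes from the work of Marti, Seifan and Venema \cite{msv} on uniform interpolation, which builds on \cite{dh}. To show that coalgebra automata are closed under projection, they must complete a model in places about which a winning strategy gives no information. They do so by attaching one fixed \emph{witnessing coalgebra}, which realizes each of finitely many satisfiable requirements. We also attach a witnessing coalgebra, with a designated point for each of the finitely many types that $\sigma$ can produce. Every transition into the kept region is redirected to the witness of the same type. Then $\sigma$ is evaluated in the glued model, and the values are copied back. The additional step is to express this whole procedure by formulas of the original model, so that it becomes a substitution. Sorting unifiers by the types they realize is an idea of Rybakov \cite{ryb}, and projective approximations are due to Ghilardi.

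We obtain results of two kinds.
\begin{itemize}
\item[(i)] Every formula has a finite projective approximation, and hence a finite complete set of unifiers (Theorem~\ref{main}). This holds in every coalgebraic $\mu$-calculus with monotone modalities, and in the alternation-free $\mu$-calculus, $\PDL$, $\CTL$, $\CTL^*$ and $\K$ with reflexive transitive closure. The Kripke logics just named, and the full modal $\mu$-calculus, are not unitary (Proposition~\ref{lower}), so their type is finitary.
\item[(ii)] If bisimulation quantifiers are definable, then every finitely generated subalgebra of a free algebra is projective (Theorem~\ref{kernel} and Corollary~\ref{alg}). Here the projection theorems of \cite{dh,msv} are used directly. The model for this result is the corresponding theorem on Heyting algebras, which combines Pitts' theorem \cite{pit} with \cite{djv,ghi99}. It fails for $\PDL$.
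\end{itemize}
These are structural results, and we do not derive a decision procedure from them.

\medskip\noindent\textbf{Overview} Section~2 fixes terminology on coalgebras, unifiers and bisimulations. Section~3 introduces the logics and shows that they can describe a computation that is stopped on leaving a given set of states. Section~4 contains the gluing theorem, which is our main technical result. In Section~5 we deduce finitary unification, and in Section~6 we add bisimulation quantifiers.

\section{Preliminaries}

\subsection{Coalgebras and Predicate Liftings}

We fix a functor $\T:\mathsf{Set}\to\mathsf{Set}$ and a countable set of propositional \emph{letters}. Infinitely many letters are \emph{variables}. The remaining ones, if any, are \emph{parameters}.

\begin{dfn}
A \emph{model} $\M=(W,\gamma,V)$ consists of a coalgebra $\gamma:W\to\T W$ and a set $V(p)\subseteq W$ for each letter $p$. A \emph{morphism} $f:\M\to\M'$ is a map $f:W\to W'$ with $\gamma'\circ f=\T f\circ\gamma$ and $V(p)=f^{-1}V'(p)$ for all $p$. We write $\M[p\mapsto X]$ for $\M$ with $V(p)$ changed to $X$.
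\end{dfn}

Every family of models has a disjoint union, and the injections are morphisms. Kripke models over a set $A$ of actions are the models for $\T W=(\mathcal{P}W)^A$. Serial Kripke models are the models for the non-empty powerset functor.

\begin{dfn}
An $n$-ary \emph{monotone predicate lifting} $\heartsuit$ is a family of maps $\heartsuit_W:(\mathcal{P}W)^n\to\mathcal{P}\T W$, monotone in each argument, such that for all $f:W\to W'$
\[
\heartsuit_W(f^{-1}Y_1,\dots,f^{-1}Y_n)=(\T f)^{-1}\heartsuit_{W'}(Y_1,\dots,Y_n).
\]
\end{dfn}

\subsection{Logics and Unifiers}

By a \emph{logic} $\F$ we mean a set of formulas with truth sets $\sem{\varphi}^{\M}\subseteq W$, subject to the usual requirements. It contains the letters and is closed under the classical Boolean connectives and under simultaneous substitution. Truth depends only on the finitely many letters that occur free in a formula, and is invariant under morphisms. Substituting $\psi$ for $p$ has the same effect as changing $V(p)$ to $\sem{\psi}^{\M}$.

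We write $\vDash\varphi$ if $\varphi$ is true at all points of all models. We write $\varphi\gl\psi$ if $\psi$ is true everywhere in each model in which $\varphi$ is true everywhere.

A \emph{substitution} $\sigma$ maps variables to formulas of $\F$ and fixes the parameters. The model $\sigma\M$ has the same coalgebra as $\M$ and interprets each letter $p$ as $\sem{\sigma p}^{\M}$. Thus $\sem{\sigma\varphi}^{\M}=\sem{\varphi}^{\sigma\M}$. In particular, if $\sigma$ unifies $\varphi$ and $\varphi\gl\psi$, then $\sigma$ unifies $\psi$.

We call $\sigma$ an \emph{instance} of $\tau$ if there is a substitution $\rho$ with $\vDash\sigma p\leftrightarrow\rho\tau p$ for all variables $p$. One may also ask this only for the variables of the formula to be unified. The choice can affect unification types \cite{bf}, but our proofs work for both conventions.

\begin{dfn}
A formula $\pi$ is \emph{projective} if it has a unifier $\theta$, called a \emph{projective unifier}, with $\pi\gl p\leftrightarrow\theta p$ for every variable $p$. A \emph{projective approximation} of $\varphi$ is a finite set $\Pi$ of projective formulas such that $\pi\gl\varphi$ for all $\pi\in\Pi$, and every unifier of $\varphi$ unifies some $\pi\in\Pi$.
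\end{dfn}

The following is standard \cite{ghi99}.

\begin{fact}\label{proj}
Let $\theta$ be a projective unifier of $\pi$. Then every unifier of $\pi$ is an instance of $\theta$, and for all $\psi$ we have $\vDash\theta\psi$ iff $\pi\gl\psi$.
\end{fact}
\begin{proof}
A unifier $\sigma$ of $\pi$ also unifies $p\leftrightarrow\theta p$, so $\vDash\sigma p\leftrightarrow\sigma\theta p$. The second statement follows from $\vDash\theta\pi$ and $\pi\gl\psi\leftrightarrow\theta\psi$.
\end{proof}

\subsection{Relation Lifting and Bisimulation}

We write $R;R'$ for the composition of relations and $R^\circ$ for the converse, and we identify maps with their graphs. A \emph{lax extension} $L$ of $\T$ assigns to each $R\subseteq X\times Y$ a relation $LR\subseteq\T X\times\T Y$. It is required to be monotone and to satisfy
\[
L(R^\circ)=(LR)^\circ,\qquad LR;LR'\subseteq L(R;R'),\qquad \T f\subseteq Lf.
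\]
It \emph{preserves diagonals} if $L(\mathrm{id}_X)=\mathrm{id}_{\T X}$. It is \emph{quasi-functorial} if $LR;LR'$ contains every pair of $L(R;R')$ that lies in $\mathrm{Dom}(LR)\times\mathrm{Rng}(LR')$.

Let $X$ be a set of letters. A relation $Z$ between two models is an \emph{$L$-bisimulation up to $X$} if for all $(w,w')\in Z$ we have $(\gamma w,\gamma'w')\in LZ$, and $w$ and $w'$ agree on the letters outside $X$. The axioms above imply that these relations include all morphisms and are closed under unions, converse and composition.

\section{Coalgebraic Fixpoint Logic and Stopped Forms}

\subsection{Coalgebraic Fixpoint Logic}

\begin{dfn}[\cite{ckp}]
Let $\Lambda$ be any set of monotone predicate liftings for $\T$. The formulas of $\muL$ are given by
\[
\varphi::=p\mid\bot\mid\neg\varphi\mid\varphi\vee\varphi\mid\heartsuit(\varphi_1,\dots,\varphi_n)\mid\mu x.\varphi,
\]
where $\heartsuit\in\Lambda$, and in the last clause $\varphi$ is positive in $x$. A point $w$ satisfies $\heartsuit(\varphi_1,\dots,\varphi_n)$ iff $\gamma w\in\heartsuit_W(\sem{\varphi_1}^{\M},\dots,\sem{\varphi_n}^{\M})$. The set $\sem{\mu x.\varphi}^{\M}$ is the least fixpoint of $X\mapsto\sem{\varphi}^{\M[x\mapsto X]}$.
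\end{dfn}

We identify formulas that differ in the names of bound variables, and substitution avoids capture. Every formula has a \emph{negation normal form}. This is built from literals, $\bot$ and $\top$ by $\vee$, $\wedge$, $\mu$, $\nu$, the liftings in $\Lambda$ and their Boolean duals, which are again monotone predicate liftings.

\begin{exmp}\label{moss}
Kozen's modal $\mu$-calculus \cite{koz} has this form. So do the graded $\mu$-calculus on multigraphs and the probabilistic, coalitional and monotone $\mu$-calculi \cite{ckp}. Given a lax extension $L$, each $\alpha\in\T\{1,\dots,n\}$ determines a \emph{Moss lifting}
\[
(X_1,\dots,X_n)\mapsto\{\tau\in\T W\mid(\tau,\alpha)\in L\{(w,i)\mid w\in X_i\}\},
\]
see \cite{mv}. If $\Lambda$ consists of the Moss liftings, then $\muL$ is a notational variant of the $\nabla$-based logic of \cite{ven,msv}.
\end{exmp}

\begin{dfn}
The \emph{closure} $\Cl(\xi)$ of a formula in negation normal form is defined by recursion. For a literal or a constant it is $\{\xi\}$. If $\xi$ is obtained from $\psi_1,\dots,\psi_n$ by a Boolean or modal connective, it is $\{\xi\}\cup\bigcup_i\Cl(\psi_i)$. If $\xi=\eta x.\psi$ with $\eta\in\{\mu,\nu\}$, it is $\{\xi\}\cup\{\chi[\xi/x]\mid\chi\in\Cl(\psi)\}$.
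\end{dfn}

By induction, the size of $\Cl(\xi)$ is at most the length $|\xi|$. Its members have no free letters besides those of $\xi$, and they are positive in every letter in which $\xi$ is positive.

\subsection{Stopped Forms and Shields}

We now isolate the two properties of a logic $\F$ that the gluing theorem needs. The first concerns maps that behave as morphisms on part of a model.

\begin{dfn}
Let $P$ be a set of letters. A \emph{partial morphism} $(f,U):\M\to\M'$ over $P$ consists of a total map $f:W\to W'$ and a set $U\subseteq W$ such that, for all $w\in U$ and $p\in P$,
\[
\gamma'(fw)=\T f(\gamma w),\qquad\text{and}\qquad w\in V(p)\ \text{ iff }\ fw\in V'(p).
\]
\end{dfn}

\begin{dfn}
Let $\Sigma\subseteq\F$ be finite, and take fresh letters $\uu$ and $\ee_\chi$ for $\chi\in\Sigma$. Given a partial morphism $(f,U):\M\to\M'$ over the letters of $\Sigma$, let $\M_f$ be $\M$ with
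\[
\uu\mapsto U,\qquad \ee_\chi\mapsto f^{-1}\sem{\chi}^{\M'}\setminus U.
\]
A \emph{stopped form} of $\psi\in\Sigma$ over $\Sigma$ is a formula $\psi^\sharp\in\F$ such that
\begin{equation}\label{stop}
\sem{\psi^\sharp}^{\M_f}=f^{-1}\sem{\psi}^{\M'}
\end{equation}
for all such partial morphisms. We call $\Sigma$ \emph{stoppable} if each of its members has a stopped form over $\Sigma$.
\end{dfn}

Informally, $\psi^\sharp$ evaluates $\psi$ in $\M$ for as long as the evaluation stays in $U$. On leaving $U$ it stops and reads the answer from the letters $\ee_\chi$. A stopped form over $\Sigma$ is also one over any larger set, so finite unions of stoppable sets are stoppable.

A \emph{$\Sigma$-type} is a subset of $\Sigma$. The type $\tp(\M,w)$ of a point is the set of members of $\Sigma$ that are true there. For a type $t$ and a set $S$ of types we put
\[
\hat t:=\bigwedge_{\chi\in t}\chi\wedge\bigwedge_{\chi\in\Sigma\setminus t}\neg\chi,\qquad \hat S:=\bigvee_{t\in S}\hat t.
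\]

\begin{prop}\label{replace}
Let $\Sigma$ be stoppable and let $(f,U):\M\to\M'$ be a partial morphism over its letters. If $\tp(\M,w)=\tp(\M',fw)$ for all $w\notin U$, then this equation holds for all $w\in W$.
\end{prop}
\begin{proof}
The pair $(\mathrm{id},U):\M\to\M$ is a partial morphism too, and the hypothesis says that $\M_{\mathrm{id}}=\M_f$. Applying \eqref{stop} to both gives $\sem{\psi}^{\M}=f^{-1}\sem{\psi}^{\M'}$ for every $\psi\in\Sigma$.
\end{proof}

The second property provides a region of a model on which the valuation can safely be kept.

\begin{dfn}
Let $S$ be a set of $\Sigma$-types. A formula $\delta\in\F$ is a \emph{shield} for $S$ if the following hold for every model $\M$, where $D=\sem{\delta}^{\M}$:
\begin{itemize}
\item[(S1)] every point of $D$ has its type in $S$;
\item[(S2)] if every point of $\M$ has its type in $S$, then $D=W$;
\item[(S3)] changing the valuation outside $D$ changes the type of no point of $D$.
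\end{itemize}
The logic $\F$ \emph{admits gluing} if every formula is equivalent to a member of a stoppable set that has no further letters, and for every finite $\Sigma\subseteq\F$ every set of $\Sigma$-types has a shield.
\end{dfn}

\begin{conv}\label{closed}
For logics on Kripke models we also accept the following variant of this definition. Equation \eqref{stop} is required only when $W\setminus U$ is closed under successors, and shields must define sets that are closed under successors. Proposition~\ref{replace} then holds for such $U$, with the same proof. We use the variant only for the logic $\K^*$ below.
\end{conv}

\begin{prop}\label{mustop}
Let $\xi\in\muL$ be in negation normal form. Every member of $\Cl(\xi)$ has a stopped form over $\Cl(\xi)$ that is positive in $\uu$, in the letters $\ee_\chi$, and in every letter in which $\xi$ is positive.
\end{prop}
\begin{proof}
We use induction on $\xi$. The positivity requirements will be evident from the definitions.

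If $\xi$ is a literal or a constant, put $\xi^\sharp=\ee_\xi\vee(\uu\wedge\xi)$. If $\xi$ is a disjunction or conjunction of $\psi_1$ and $\psi_2$, combine $\psi_1^\sharp$ and $\psi_2^\sharp$ in the same way. If $\xi=\heartsuit(\psi_1,\dots,\psi_n)$, put
\[
\xi^\sharp=\ee_\xi\vee\bigl(\uu\wedge\heartsuit(\psi_1^\sharp,\dots,\psi_n^\sharp)\bigr).
\]
Outside $U$ this is correct by the definition of $\ee_\xi$. For $w\in U$, the induction hypothesis and naturality show that $\xi^\sharp$ holds at $w$ iff $\T f(\gamma w)\in\heartsuit_{W'}(\sem{\psi_1}^{\M'},\dots,\sem{\psi_n}^{\M'})$. Since $\T f(\gamma w)=\gamma'(fw)$, this says that $\xi$ holds at $fw$. In these cases the other members of $\Cl(\xi)$ keep their stopped forms.

Now let $\xi=\eta x.\psi$. For $\chi\in\Cl(\psi)$, let $\chi^\bullet$ be the stopped form of $\chi$ over $\Cl(\psi)$ with each $\ee_\kappa$ renamed to $\ee_{\kappa[\xi/x]}$. Put $\xi^\sharp=\eta x.\psi^\bullet$. Fix a partial morphism $(f,U):\M\to\M'$ over the letters of $\xi$, and write
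\[
F(Y)=\sem{\psi}^{\M'[x\mapsto Y]},\qquad G(X)=\sem{\psi^\bullet}^{\M_f[x\mapsto X]}.
\]
Let $K$ and $H$ be the $\eta$-fixpoints of $F$ and $G$. We must show that $H=f^{-1}K$.

For every $Y\subseteq W'$, the pair $(f,U)$ is a partial morphism from $\M[x\mapsto f^{-1}Y]$ to $\M'[x\mapsto Y]$ over the letters of $\psi$. By the induction hypothesis, $f^{-1}F(Y)$ is therefore the truth set of $\psi^\sharp$ when $\uu$ denotes $U$, $x$ denotes $f^{-1}Y$, and each $\ee_\kappa$ denotes $f^{-1}\sem{\kappa}^{\M'[x\mapsto Y]}\setminus U$. The set $G(f^{-1}Y)$ has the same description, except that $\ee_\kappa$ denotes $f^{-1}\sem{\kappa}^{\M'[x\mapsto K]}\setminus U$. Each $\kappa$ is positive in $x$, and $\psi^\sharp$ is positive in $\ee_\kappa$. Hence
\begin{equation}\label{compare}
\begin{aligned}
Y\subseteq K\quad&\text{implies}\quad f^{-1}F(Y)\subseteq G(f^{-1}Y),\\
Y\supseteq K\quad&\text{implies}\quad f^{-1}F(Y)\supseteq G(f^{-1}Y).
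\end{aligned}
\end{equation}
Taking $Y=K$ shows that $f^{-1}K$ is a fixpoint of $G$. We distinguish two cases.
\begin{itemize}
\item[(i)] $\eta=\mu$. Then $H\subseteq f^{-1}K$. Let $Y=\{y\in K\mid f^{-1}\{y\}\subseteq H\}$. We have $F(Y)\subseteq F(K)=K$, and \eqref{compare} gives $f^{-1}F(Y)\subseteq G(f^{-1}Y)\subseteq G(H)=H$. So $F(Y)\subseteq Y$, whence $K\subseteq Y$ and $f^{-1}K\subseteq H$.
\item[(ii)] $\eta=\nu$. Then $f^{-1}K\subseteq H$. Let $Y=K\cup f[H]$. We have $K=F(K)\subseteq F(Y)$, and \eqref{compare} gives $H=G(H)\subseteq G(f^{-1}Y)\subseteq f^{-1}F(Y)$. So $Y\subseteq F(Y)$, whence $Y\subseteq K$ and $H\subseteq f^{-1}K$.
\end{itemize}
Thus $\xi^\sharp$ is a stopped form of $\xi$. Any other member of $\Cl(\xi)$ is of the form $\chi[\xi/x]$ with $\chi\in\Cl(\psi)$. It has the stopped form $\chi^\bullet[\xi^\sharp/x]$, by the induction hypothesis with $Y=K$.
\end{proof}

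For a general functor we cannot rely on a master modality to define shields. Stopped forms supply a replacement. Given $\psi\in\muL$, take the stopped form of its negation normal form from Proposition~\ref{mustop}, and let $\psi^{\uu}$ result from replacing all letters $\ee_\chi$ by $\bot$. This formula is positive in $\uu$. For every partial morphism $(f,U):\M\to\M'$ over the letters of $\psi$ we have
\begin{equation}\label{rel}
\sem{\psi^{\uu}}^{\M[\uu\mapsto U]}\subseteq f^{-1}\sem{\psi}^{\M'},
\qquad\text{and}\qquad
\sem{\psi^{\uu}}^{\M[\uu\mapsto W]}=\sem{\psi}^{\M}.
\end{equation}
The inclusion follows from \eqref{stop} by positivity in the $\ee_\chi$. The equation is \eqref{stop} for the partial morphism $(\mathrm{id},W)$.

\begin{prop}\label{muglue}
For all $\T$ and $\Lambda$, the logic $\muL$ admits gluing.
\end{prop}
\begin{proof}
Stoppable sets are provided by Proposition~\ref{mustop}. For a set $S$ of $\Sigma$-types put
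\[
\delta:=\nu\uu.\bigvee_{t\in S}(\hat t\,)^{\uu},
\]
and let $D=\sem{\delta}^{\M}$. Each $d\in D$ satisfies $(\hat t\,)^{\uu}$ in $\M[\uu\mapsto D]$ for some $t\in S$. Suppose that $\M'$ is obtained from $\M$ by changing the valuation outside $D$, possibly not at all. Then $(\mathrm{id},D):\M\to\M'$ is a partial morphism, so $\tp(\M',d)=t$ by \eqref{rel}. This proves (S1) and (S3). If all types of $\M$ lie in $S$, the equation in \eqref{rel} shows that $W$ is a fixpoint of the body of $\delta$. This proves (S2).
\end{proof}

\subsection{Dynamic and Temporal Logics}

Passing to a fragment changes the available substitutions, so fragments need their own verification. We consider $\PDL$ with tests and the alternation-free $\mu$-calculus on Kripke models, and the state formulas of $\CTL$ and $\CTL^*$ on serial Kripke models. We also consider the logic $\K^*$ over a finite set $A$ of actions. It has the modalities $\Diamond_a$ for $a\in A$, and for each $B\subseteq A$ a modality $\Diamond_B^*$ for the reflexive transitive closure of the union of the relations in $B$. This is the logic of common knowledge over arbitrary accessibility relations.

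\begin{prop}\label{fragments}
The alternation-free $\mu$-calculus, $\PDL$, $\CTL$, $\CTL^*$ and $\K^*$ admit gluing. Except in the case of $\CTL^*$, the stoppable set for $\varphi$ can be taken of size $O(|\varphi|)$.
\end{prop}
\begin{proof}
Each of these logics can express $\Box^*\hat S$, where $\Box^*$ ranges over the points reachable by the actions occurring in $\Sigma$ (by all actions, in the case of $\K^*$). This is a shield, because the type of a point depends only on the part of the model that is reachable in this way.

It remains to construct stoppable sets. For the alternation-free fragment Proposition~\ref{mustop} suffices. Indeed, $\xi^\sharp$ has the same nesting of binders as $\xi$, and the other formulas in that proof are obtained by substitution.

For the other logics we use induction on formulas. Letters and one-step modalities are treated as in Proposition~\ref{mustop}, and $\sharp$ commutes with the Boolean connectives. In the remaining cases we add formulas to the union of the stoppable sets of the immediate subformulas.

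Correctness rests on the following observation. At a point $w\in U$, a partial morphism maps the $a$-successors of $w$ onto the $a$-successors of $fw$. So $f$ maps a path to a path, provided that all its points except possibly the last are in $U$. Conversely, a finite or infinite path from $fw$ can be lifted step by step. Either it is the image of a path from $w$ inside $U$, or one of its initial segments is the image of a path from $w$ whose last point, and no other, is outside $U$.

\emph{The case of $\CTL$.} Take $\mathrm{EX}$, $\mathrm{EU}$ and $\mathrm{EG}$ as primitive. We add $\xi$ itself, with
\begin{align*}
\xi^\sharp&=\mathrm{E}\bigl((\uu\wedge\psi^\sharp)\Un(\ee_\xi\vee(\uu\wedge\chi^\sharp))\bigr)&&\text{if }\xi=\mathrm{E}(\psi\Un\chi),\\
\xi^\sharp&=\mathrm{EG}(\uu\wedge\psi^\sharp)\vee\mathrm{E}\bigl((\uu\wedge\psi^\sharp)\Un\ee_\xi\bigr)&&\text{if }\xi=\mathrm{EG}\psi.
\end{align*}
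A witness for $\xi$ at $fw$ either lifts completely into $U$, or its lifting first leaves $U$ at a point whose image still satisfies $\xi$. These are the alternatives expressed by $\xi^\sharp$. Conversely, either alternative is mapped by $f$ to a witness for $\xi$, or to an initial segment of one.

\emph{The case of $\K^*$.} For $\xi=\Diamond_B^*\psi$ we add $\xi$, with
\[
\xi^\sharp=\ee_\xi\vee\Bigl(\uu\wedge\Diamond_B^*\bigl(\uu\wedge(\psi^\sharp\vee\textstyle\bigvee_{a\in B}\Diamond_a\ee_\xi)\bigr)\Bigr).
\]
Under Convention~\ref{closed}, a path that ends in $U$ lies in $U$ entirely. So the same argument applies.

\emph{The case of $\PDL$.} Let $\xi=\langle\alpha\rangle\psi$. Read $\alpha$ as a regular expression over actions and tests, and take a nondeterministic automaton for it with $O(|\alpha|)$ states and no empty moves. Here a test counts as one symbol. Let $\alpha_i$ be a program for the words accepted from state $i$, choosing $\alpha$ for the initial state. Let $\alpha_{ij}$ be a program for the words leading from $i$ to $j$. For such a program $\beta$, obtain $\beta^\sharp$ by replacing each action $a$ by $a;\uu?$ and each test $\chi?$ by $\chi^\sharp?$. We add all formulas $\xi_i=\langle\alpha_i\rangle\psi$, with
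\[
\xi_i^\sharp=\ee_{\xi_i}\vee\Bigl(\uu\wedge\bigl(\langle\alpha_i^\sharp\rangle\psi^\sharp\vee\textstyle\bigvee_{j\xrightarrow{a}k}\langle\alpha_{ij}^\sharp\rangle\langle a\rangle\ee_{\xi_k}\bigr)\Bigr).
\]
The last disjunction ranges over the transitions that are labelled by actions. For $w\in U$, the formula $\langle\alpha_i^\sharp\rangle\psi^\sharp$ describes the successful computations from $fw$ that lift completely into $U$. The disjunct for $j\xrightarrow{a}k$ describes those whose lifting first leaves $U$ by this transition. Tests are evaluated correctly by the induction hypothesis.

\emph{The case of $\CTL^*$.} Let $\xi=\mathrm{E}\alpha$, where $\alpha$ is built from state formulas by Boolean connectives, $\mathrm{X}$ and $\mathrm{U}$. Let $B$ be the set of subformulas of $\alpha$, down to these state formulas. For $\Delta\subseteq B$ let $\alpha_\Delta$ say that exactly the members of $\Delta$ hold, among those of $B$. We add $\mathrm{E}\alpha$ and all $\mathrm{E}\alpha_\Delta$. It suffices to find a stopped form of $\mathrm{E}\beta$ for every Boolean combination $\beta$ of members of $B$.

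Given $\Delta$, write $[\beta]$ for $\top$ if $\beta\in\Delta$ and for $\bot$ otherwise. Let $\beta\mapsto\beta^\Delta$ commute with the Boolean connectives, and put
\begin{align*}
\psi^\Delta&=(\uu\wedge\psi^\sharp)\vee(\neg\uu\wedge[\psi])\qquad\text{for the state formulas }\psi,\\
(\mathrm{X}\beta)^\Delta&=(\uu\wedge\mathrm{X}\beta^\Delta)\vee(\neg\uu\wedge[\mathrm{X}\beta]),\\
(\beta_1\Un\beta_2)^\Delta&=(\uu\wedge\beta_1^\Delta)\Un\bigl((\uu\wedge\beta_2^\Delta)\vee(\neg\uu\wedge[\beta_1\Un\beta_2])\bigr).
\end{align*}
Induction on $\beta$ gives two facts. First, a path inside $U$ satisfies $\beta^\Delta$ iff its image satisfies $\beta$. Second, suppose that a path $w_0w_1\dots$ first leaves $U$ at position $n$, and that a path of $\M'$ begins with $fw_0,\dots,fw_n$ and satisfies $\alpha_\Delta$ at position $n$. Then at each position $i\le n$ the first path satisfies $\beta^\Delta$ iff the second satisfies $\beta$. By path lifting and seriality we can therefore take
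\[
(\mathrm{E}\beta)^\sharp=\mathrm{E}(\mathrm{G}\uu\wedge\beta^\emptyset)\vee\bigvee_{\Delta\subseteq B}\mathrm{E}\bigl(\beta^\Delta\wedge(\uu\Un\ee_{\mathrm{E}\alpha_\Delta})\bigr).\qedhere
\]
\end{proof}

\section{Realized Types Define Projective Formulas}

This section contains our main technical result. We begin with the counterpart of the witnessing coalgebra of \cite{msv}.

\begin{dfn}
A substitution $\sigma$ \emph{realizes} a $\Sigma$-type $t$ if $t=\tp(\sigma\M,w)$ for some model $\M$ and point $w$. A \emph{witnessing model} for $\sigma$ is a model $\Q=(Q,\gamma_Q,V_Q)$ with a point $q_t$ for each realized type $t$, such that $\sigma\hat t$ is true at $q_t$.
\end{dfn}

A witnessing model always exists: choose one model for each realized type and take the disjoint union.

\begin{thm}[\textbf{Gluing}]\label{glue}
Let $\F$ admit gluing, let $\Sigma\subseteq\F$ be stoppable, and let $\sigma$ be a substitution. If $S$ is the set of $\Sigma$-types realized by $\sigma$, then $\sigma$ unifies $\hat S$, and $\hat S$ is projective in $\F$.
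\end{thm}

\begin{proof}
That $\sigma$ unifies $\hat S$ is the definition of $S$. Fix a shield $\delta$ for $S$ and a witnessing model $\Q$ for $\sigma$. Fix also a stoppable set $\Gamma$ that contains, up to equivalence, $\sigma p$ for every variable $p$ of $\Sigma$. For $\chi\in\Gamma$ put
\[
\varepsilon_\chi:=\delta\wedge\bigvee\{\hat t\mid t\in S,\ q_t\in\sem{\chi}^{\Q}\}.
\]
For a variable $p$ of $\Sigma$, let $p^\flat$ be the stopped form of $\sigma p$ over $\Gamma$, with $\neg\delta$ substituted for $\uu$ and $\varepsilon_\chi$ for each $\ee_\chi$. Define
\[
\theta p:=(\delta\wedge p)\vee(\neg\delta\wedge p^\flat)
\]
for these variables, and $\theta p:=p$ for all others. This is a substitution in $\F$. We will show that it is a projective unifier of $\hat S$.

Let $\M=(W,\gamma,V)$ be any model, and put $D=\sem{\delta}^{\M}$ and $U=W\setminus D$. We construct a glued model $\overline{\M}$ on the set $U\uplus Q$. Let $\iota$ be the inclusion of $Q$, and define $f:W\to U\uplus Q$ by
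\[
fw:=\begin{cases}w&\text{if }w\in U,\\ q_{\tp(\M,w)}&\text{if }w\in D.\end{cases}
\]
The second case makes sense by (S1). The structure of $\overline{\M}$ is given as follows:
\begin{itemize}
\item[(1)] for $w\in U$ we put $\overline\gamma(w):=\T f(\gamma w)$, and $w$ satisfies the same letters as in $\M$;
\item[(2)] for $q\in Q$ we put $\overline\gamma(q):=\T\iota(\gamma_Qq)$, and $q$ satisfies the same letters as in $\Q$.
\end{itemize}
Thus $\iota:\Q\to\overline{\M}$ is a morphism, and $(f,U):\M\to\overline{\M}$ is a partial morphism over all letters. Every partial morphism below has $W\setminus U=D$, so the argument also covers Convention~\ref{closed}.

\begin{clm*}[\textbf{1}]
For every variable $p$ of $\Sigma$ we have $\sem{p^\flat}^{\M}=f^{-1}\sem{\sigma p}^{\overline{\M}}$.
\end{clm*}
\noindent\emph{Proof of Claim (1).}
Let $\chi\in\Gamma$ and let $d\in D$ have type $t$. As $\iota$ is a morphism, $\chi$ holds at $fd=q_t$ in $\overline{\M}$ iff it holds at $q_t$ in $\Q$. Hence $\sem{\varepsilon_\chi}^{\M}=f^{-1}\sem{\chi}^{\overline{\M}}\setminus U$. Also $\sem{\neg\delta}^{\M}=U$. So the formulas substituted for $\ee_\chi$ and $\uu$ define in $\M$ the values that these letters have in $\M_f$. The claim now follows from \eqref{stop}.

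\begin{clm*}[\textbf{2}]
For all $w\in W$ we have $\tp(\theta\M,w)=\tp(\sigma\overline{\M},fw)$.
\end{clm*}
\noindent\emph{Proof of Claim (2).}
We first check that $(f,U):\theta\M\to\sigma\overline{\M}$ is a partial morphism over the letters of $\Sigma$. The substitutions change neither the coalgebras nor the parameters. For a variable $p$ of $\Sigma$ and $w\in U$, the formula $\theta p$ holds at $w$ iff $p^\flat$ does. By Claim (1) this happens iff $\sigma p$ holds at $fw$ in $\overline{\M}$, as required.

Next let $d\in D$ and $t=\tp(\M,d)$. The valuations of $\theta\M$ and $\M$ agree on $D$, so $\tp(\theta\M,d)=t$ by (S3). On the other side, $\sigma\hat t$ holds at $q_t$ in $\Q$ and hence in $\overline{\M}$, so $\tp(\sigma\overline{\M},fd)=t$. Thus the types agree outside $U$. By Proposition~\ref{replace} they agree everywhere.

\begin{clm*}[\textbf{3}]
$\theta$ is a projective unifier of $\hat S$.
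\end{clm*}
\noindent\emph{Proof of Claim (3).}
Since $\overline{\M}$ is a model, every type occurring in $\sigma\overline{\M}$ is realized by $\sigma$ and so belongs to $S$. By Claim (2), $\hat S$ is true everywhere in $\theta\M$. As $\M$ was arbitrary, $\vDash\theta\hat S$. Finally, if $\hat S$ is true everywhere in $\M$, then $D=W$ by (S2), so $p\leftrightarrow\theta p$ is true everywhere in $\M$. This proves the claim and the theorem.
\end{proof}

\section{Finitary Unification for $\muL$}

The substitution $\theta$ of Theorem~\ref{glue} depends on $\sigma$. The formula $\hat S$, however, comes from a finite list that depends on $\Sigma$ alone. This gives the main theorem.

\begin{thm}[\textbf{Finitary Unification}]\label{main}
Let $\F$ be $\muL$, for any set functor and any set $\Lambda$ of monotone predicate liftings, or let $\F$ be the alternation-free $\mu$-calculus, $\PDL$, $\CTL$, $\CTL^*$ or $\K^*$. Then every $\varphi\in\F$, with or without parameters, has a projective approximation and a finite complete set of unifiers. Except in the case of $\CTL^*$, both can be taken of cardinality at most $2^{2^{O(|\varphi|)}}$.
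\end{thm}
\begin{proof}
By Propositions~\ref{muglue} and~\ref{fragments}, $\F$ admits gluing. We may thus assume that $\varphi$ belongs to a stoppable set $\Sigma$. Let $\Pi$ consist of the projective formulas $\hat S$ for which every type in $S$ contains $\varphi$. There are at most $2^{2^{|\Sigma|}}$ of them, and each implies $\varphi$.

Let $\sigma$ unify $\varphi$, and let $S$ be the set of types that it realizes. All of these types contain $\varphi$. By Theorem~\ref{glue}, $\hat S\in\Pi$ and $\sigma$ unifies $\hat S$. So $\Pi$ is a projective approximation of $\varphi$.

Choose one projective unifier for each member of $\Pi$. These substitutions unify $\varphi$, and by Fact~\ref{proj} they form a complete set.
\end{proof}

On Kripke models the doubly exponential bound is attained.

\begin{prop}\label{lower}
Let $\F$ be the modal $\mu$-calculus or one of the logics of Proposition~\ref{fragments}, with at least one action. For $n\geq0$ and variables $p,c_1,\dots,c_n$, every minimal complete set of unifiers of
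\[
\varphi_n:=\Bigl(\bigwedge_{i=1}^n(\Box c_i\vee\Box\neg c_i)\Bigr)\to(\Box p\vee\Box\neg p)
\]
has exactly $2^{2^n}$ elements. Consequently the unification type of $\F$ is finitary.
\end{prop}
\begin{proof}
For a Boolean function $g$ of $n$ arguments, let $\sigma_g$ send $p$ to $g(c_1,\dots,c_n)$ and fix all other variables. Each $\sigma_g$ unifies $\varphi_n$. Suppose that $\sigma_g$ is an instance of $\sigma_h$ by way of $\rho$. Then $\rho c_i$ is equivalent to $c_i$ for all $i$, and therefore $g=h$.

Now let $\sigma$ be any unifier. Suppose that two pointed models agree on all $\sigma c_i$ but disagree on $\sigma p$. Add to their disjoint union a new point whose successors are the two given points. Then $\sigma\varphi_n$ fails at the new point, which is impossible. Hence $\sigma p$ is equivalent to $g(\sigma c_1,\dots,\sigma c_n)$ for some $g$, and $\sigma$ is an instance of $\sigma_g$. So the $\sigma_g$ form a complete set of pairwise incomparable unifiers.

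Already $\varphi_0$ has no most general unifier, and the last statement follows from Theorem~\ref{main}.
\end{proof}

We record the consequences for admissible rules. For a finite set $\Delta$ of formulas, the rule $\varphi/\Delta$ is \emph{admissible} if every unifier of $\varphi$ unifies a member of $\Delta$. A formula $\varphi$ is \emph{exact} if for some $\sigma$ its global consequences are precisely the formulas unified by $\sigma$. In $\K$, projective approximations need not exist \cite{jer}.

\begin{cor}
Let $\F$ be as in Theorem~\ref{main} and let $\Pi$ be a projective approximation of $\varphi$.
\begin{itemize}
\item[(1)] The rule $\varphi/\Delta$ is admissible iff for every $\pi\in\Pi$ there is a $\psi\in\Delta$ with $\pi\gl\psi$.
\item[(2)] The formula $\varphi$ is exact iff it is projective.
\end{itemize}
\end{cor}
\begin{proof}
For the direction from left to right in (1), apply the rule to a projective unifier of $\pi$ and use Fact~\ref{proj}. The converse holds because every unifier of $\varphi$ unifies some $\pi\in\Pi$.

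For (2), projective formulas are exact by Fact~\ref{proj}. If $\sigma$ witnesses the exactness of $\varphi$, then $\sigma$ unifies some $\pi\in\Pi$, so $\varphi\gl\pi\gl\varphi$. A projective unifier of $\pi$ is then one of $\varphi$.
\end{proof}

\section{Subalgebras of Free Algebras are Projective}

Theorem~\ref{glue} describes a substitution through finitely many types. In this section we use bisimulation quantifiers to describe by a single formula \emph{everything} that a substitution makes valid.

\begin{dfn}
Let $L$ be a lax extension of $\T$. We say that $\muL$ \emph{has bisimulation quantifiers} with respect to $L$ if the following hold.
\begin{itemize}
\item[(1)] Points related by an $L$-bisimulation up to $X$ satisfy the same formulas without letters from $X$.
\item[(2)] For every formula $\varphi$ and letter $x$ there is a formula $\exists x.\varphi$ whose letters are among those of $\varphi$ other than $x$. It holds at a point iff $\varphi$ holds at some point, of some model, that is $L$-bisimilar to it up to $\{x\}$.
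\end{itemize}
\end{dfn}

\begin{fact}\label{bq}
The following logics have bisimulation quantifiers:
\begin{itemize}
\item[(1)] the modal $\mu$-calculus over finitely many actions, with respect to ordinary bisimulation \cite{dh};
\item[(2)] the logic of the Moss liftings of $L$, whenever $\T$ preserves finite sets and $L$ is a quasi-functorial lax extension that preserves diagonals \cite{msv}.
\end{itemize}
\end{fact}

Item (2) includes the monotone neighborhood functor. We first pass from these local quantifiers to uniform interpolation for global consequence. With a master modality this step is immediate. In general it takes a second gluing argument.

\begin{prop}\label{global}
Let $\muL$ have bisimulation quantifiers. For every formula $\varphi$ and finite set $X$ of letters there is a formula $\pi$, whose letters are among those of $\varphi$ outside $X$, such that
\[
\varphi\gl\psi\quad\text{iff}\quad\pi\gl\psi
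\]
for all $\psi$ without letters from $X$.
\end{prop}
\begin{proof}
Put $\delta=\nu\uu.\varphi^{\uu}$, and let $\pi$ be obtained from $\delta$ by applying $\exists x$ for all $x\in X$. By \eqref{rel} we have $\varphi\gl\delta$, and $\delta$ implies $\pi$. This gives the direction from right to left.

For the converse, assume that $\varphi\gl\psi$ and that $\pi$ is true everywhere in a non-empty model $\M$. For each point $m$ of $\M$, choose a model with a point $n_m$ that satisfies $\delta$ and is $L$-bisimilar to $m$ up to $X$. Let $\N=(N,\gamma_N,V_N)$ be the disjoint union of these models, and put $D=\sem{\delta}^{\N}$. Let $Z$ be the largest $L$-bisimulation up to $X$ between $\N$ and $\M$. Then $n_m\in D$ and $n_m\,Z\,m$ for all $m$.

Define $f:N\to D$ to be the identity on $D$. For $w\notin D$, put $fw=n_m$ for some $m$ with $w\,Z\,m$ if such an $m$ exists, and choose $fw\in D$ arbitrarily otherwise. Since $Z;Z^\circ;Z$ is an $L$-bisimulation up to $X$, it is contained in $Z$. Hence $w\,Z\,m$ always implies $fw\,Z\,m$. Writing $Z'=Z\cap(D\times W)$, we have shown that $f^\circ;Z\subseteq Z'$.

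Let $\N'$ be the model on $D$ with $\gamma'(d)=\T f(\gamma_Nd)$ and the valuation inherited from $\N$. Then $(f,D):\N\to\N'$ is a partial morphism. Every $d\in D$ satisfies $\varphi^{\uu}$ in $\N[\uu\mapsto D]$. By \eqref{rel}, $\varphi$ is true everywhere in $\N'$, and hence so is $\psi$.

Finally, for $(d,m)\in Z'$ we have
\[
(\gamma'd,\gamma m)\in(\T f)^\circ;LZ\subseteq L(f^\circ;Z)\subseteq LZ'.
\]
So $Z'$ is an $L$-bisimulation up to $X$ between $\N'$ and $\M$. It relates $n_m$ to $m$, and therefore $\psi$ is true at every point $m$.
\end{proof}

The connection between this form of interpolation and finite presentations is well known; see \cite{km}. The gluing theorem strengthens finite presentation to projectivity.

\begin{thm}[\textbf{Substitutions have projective kernels}]\label{kernel}
Let $\muL$ have bisimulation quantifiers, for instance by Fact~\ref{bq}. For every substitution $\sigma$ and finite set $P$ of variables there is a projective formula $\pi$, with variables in $P$, such that
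\[
\vDash\sigma\psi\quad\text{iff}\quad\pi\gl\psi
\]
for all formulas $\psi$ with variables in $P$.
\end{thm}
\begin{proof}
After a renaming we may assume that the set $X$ of variables occurring in the formulas $\sigma p$, for $p\in P$, is disjoint from $P$. Put $\varphi=\bigwedge_{p\in P}(p\leftrightarrow\sigma p)$, and let $\psi$ have its variables in $P$. If $\varphi$ is true everywhere in a model, then $\psi$ and $\sigma\psi$ have the same truth set there. Moreover, any model can be made to satisfy $\varphi$ everywhere by changing only the values of $P$, and this does not affect $\sigma\psi$. Hence $\vDash\sigma\psi$ iff $\varphi\gl\psi$. Proposition~\ref{global} now yields a formula $\pi$ satisfying the stated equivalence.

To see that $\pi$ is projective, place it in a stoppable set $\Sigma$ with no further letters, and let $S$ be the set of $\Sigma$-types realized by $\sigma$. Since $\pi\gl\pi$, the substitution $\sigma$ unifies $\pi$, so $\hat S$ implies $\pi$. Since $\sigma$ unifies $\hat S$, we also have $\pi\gl\hat S$. By Theorem~\ref{glue} the formula $\hat S$ is projective, and hence so is $\pi$.
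\end{proof}

Assume now that there are no parameters. Let $\mathbf{F}(X)$ be the algebra of formulas with variables in $X$, modulo equivalence, with every formula of $\muL$ regarded as an operation. These are the free algebras of the variety that they generate. For Kripke models they are the free modal $\mu$-algebras.

\begin{cor}\label{alg}
If $\muL$ has bisimulation quantifiers, then every finitely generated subalgebra of $\mathbf{F}(X)$ is projective.
\end{cor}
\begin{proof}
Such a subalgebra is the image of the homomorphism $\mathbf{F}(P)\to\mathbf{F}(X)$ induced by some substitution $\sigma$, with $P$ finite. Take $\pi$ from Theorem~\ref{kernel} and a projective unifier $\theta$ of $\pi$. Replacing other variables by $\bot$, we may assume that $\theta p$ has its variables in $P$ for each $p\in P$. By Fact~\ref{proj}, $\theta$ induces an idempotent endomorphism of $\mathbf{F}(P)$ with the same kernel as $\sigma$. So the subalgebra is isomorphic to a retract of $\mathbf{F}(P)$.
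\end{proof}

Our last example shows that admitting gluing does not suffice for Theorem~\ref{kernel}.

\begin{exmp}
Work in $\PDL$ or $\K^*$ with one action, and let
\[
\sigma p:=y\wedge x\wedge\Box^*(x\to\Diamond x).
\]
Suppose that the formulas in $p$ unified by $\sigma$ are exactly the global consequences in $p$ of one formula $\pi(p)$. Then $\vDash\sigma\pi$, and $\pi\gl p\to\Diamond^k\top$ for all $k$.

Let $\M$ have the points $0,\dots,n$, with an edge from $i$ to $j$ whenever $i>j$, and with $p$ true only at $n$. Since $\Diamond^{n+1}\top$ fails at $n$, the formula $\pi$ fails somewhere in $\M$. It therefore fails somewhere in the filtration $\M'$ of $\M$ through the Fischer--Ladner closure of $\pi$ and $p$ \cite{fl}.

For large $n$ the filtration identifies two points. This creates a loop, so an infinite path starts at the only point of $\M'$ that satisfies $p$. Interpret $y$ like $p$, and $x$ as the set of points at which an infinite path starts. Then $\sigma p$ and $p$ have the same truth set in $\M'$. So $\vDash\sigma\pi$ makes $\pi$ true everywhere in $\M'$, a contradiction.
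\end{exmp}

\end{document}
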